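\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\proof}{\noindent {\bf Proof}. \hspace{2mm}}
\newcommand{\proofof}[1]{\noindent {\bf Proof of #1}. \hspace{2mm}}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sN}{{\scriptscriptstyle N}}
\newcommand{\LN}{L_{\sN}}
\newcommand{\PN}{\prob_{\sN}}
\newcommand{\EN}{\expec_{\sN}}
\newcommand{\Ccal}{{\cal C}}
\newcommand{\Cone}{\Ccal_{\scriptscriptstyle (1)}}
\newcommand{\Ctwo}{\Ccal_{\scriptscriptstyle (2)}}
\newcommand{\whp}{{\bf whp}}

\title{A short proof of the giant component theorem\\
for random graphs with i.i.d.\ degrees}
\author{Claude}
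\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of van der Hofstad,
Hooghiemstra and Znamenski on the connected components of the configuration
model with i.i.d.\ degrees. Two elementary inequalities for the pairing of
stubs do the work. Both hold for every degree sequence, so that large degrees
need no special care.

For degrees with finite mean, we obtain the size of the giant component and a
logarithmic bound on all other components. The constant is at least as good as
the original one, and the mean need not exceed $2$. For power laws with
exponent $\tau\in(1,2)$, the giant contains almost all nodes and every other
component has at most $(\tau-1)/(2-\tau)$ edges. The original statement has
`nodes' in place of `edges' here, and we show that it needs this correction.
\end{abstract}

\section{Introduction}
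A random graph with prescribed degrees is a basic model for a network whose
degrees follow a power law. The first thing to ask about such a model is how
much of it is connected. For i.i.d.\ degrees, van der Hofstad, Hooghiemstra
and Znamenski \cite[Theorem 1.2]{HHZ} found the size of the giant component
and gave explicit bounds on all other components, in the three regimes of
finite variance, infinite variance and infinite mean. Their argument draws on
three earlier papers about graph distances. Here we prove the result directly
from the definition of the model.

Section \ref{sec-mod} describes the model, and Section \ref{sec-res} states
the theorem and the idea of its proof. Section \ref{sec-rel} compares the
proof with earlier ones, and Section \ref{sec-org} is a guide to the rest of
the paper.

\subsection{The configuration model}
\label{sec-mod}
Let $D_1,D_2,\ldots$ be i.i.d.\ positive integers, and put
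\begin{equation}
f_d=\prob(D_1=d),\quad F(x)=\prob(D_1\le x),\quad \mu=\expec[D_1],\quad
\LN=\sum_{i=1}^N D_i .
\end{equation}
Node $i\in\{1,\ldots,N\}$ carries $D_i$ stubs. When the total is odd, $D_{\sN}$
and $\LN$ are raised by one. A uniformly random pairing of the stubs then gives
a multigraph $G$ with $m=\LN/2$ edges \cite{Boll80}.

\begin{ass}
\label{ass}
One of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $1-F(x)=x^{1-\tau}\ell(x)$, with $\tau\in(1,2)$ and $\ell$
slowly varying at infinity.
\item[{\rm (ii)}] $\mu<\infty$ and $\nu=\expec[D_1(D_1-1)]/\mu\in(1,\infty]$.
\end{enumerate}
\end{ass}

This includes every law allowed by \cite[Assumption 1.1]{HHZ}. For
$\tau\in(1,2)$ the hypothesis there is (i). For $\tau\in(2,3)$ it implies
$1-F(x)=x^{1-\tau+o(1)}$, so that $\mu<\infty$ and $\nu=\infty$. For $\tau>3$
it consists of $1-F(x)\le cx^{1-\tau}$ and $\nu>1$.

\subsection{Connected components of the random graph}
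\label{sec-res}
In case (ii), define
\begin{equation}
g_d=\frac{(d+1)f_{d+1}}{\mu},\qquad
\varphi(x)=\sum_{d\ge1}f_dx^d,\qquad \psi(x)=\sum_{d\ge0}g_dx^d .
\end{equation}
Let $q$ be the survival probability of the {\it delayed} branching process, in
which the root has offspring law $f$ and everyone else has offspring law $g$.
The mean of $g$ is $\nu>1$. Hence a Galton--Watson process with law $g$ has
extinction probability $\xi<1$, and (see \cite[Chapter I]{AN72})
\begin{equation}
\label{bp}
\psi(x)<x\quad\text{for }\xi<x<1,\qquad\qquad q=1-\varphi(\xi)>0 .
\end{equation}
Put $\rho=\inf_{0<u<1}\psi(u)/u$, so that $\rho<1$. For $\delta>0$, the
constants of \cite{HHZ} are
\begin{equation}
\gamma_1^*=\frac{1+\delta}{\log\mu-\log2},\qquad
\gamma_2^*=(1+\delta)\kappa,\quad\text{where}\quad
\kappa=\frac{\tau-1}{2-\tau}.
\end{equation}
We write \whp\ for `with probability tending to one as $N\to\infty$'.

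\begin{theorem}[The giant component]
\label{thm-main}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] Under Assumption \ref{ass}(i), \whp, the largest component of
$G$ has $N(1+o(1))$ nodes, and every other component has at most $\kappa$
edges, hence at most $\kappa+1$ nodes.
\item[{\rm (ii)}] Under Assumption \ref{ass}(ii), let $\gamma>0$ satisfy
$\rho<e^{-1/\gamma}$. Then, \whp, the largest component of $G$ has $qN(1+o(1))$
nodes, and every other component has at most $\gamma\log N$ nodes. When
$\mu>2$, one can take $\gamma=\gamma_1^*$ for any $\delta>0$.
\end{itemize}
\end{theorem}

The last assertion follows from the one before it. Indeed, $d\,2^{2-d}\le2$ for
all integers $d\ge1$, so that $\rho\le2\psi(1/2)\le2/\mu<e^{-1/\gamma_1^*}$.

Part (ii) contains \cite[Theorem 1.2]{HHZ} for $\tau>2$. Part (i) is that
theorem for $\tau\in(1,2)$, with one correction. The printed statement bounds
the other components by $\gamma_2^*$ {\it nodes}, while the estimate behind it
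\cite[Proposition 3.3]{HHZ} counts {\it edges}. When $f_1=0$, no component has
more nodes than edges, and the printed bound follows from part (i). In general
it is false, as \cite[Theorem 1.3(i)]{HHZ} already implies. We include a direct
proof of a counterexample.

\begin{prop}[The correction is needed]
\label{prop-corr}
Let Assumption \ref{ass}(i) hold with $\tau\in(\frac32,\frac53)$ and $f_1>0$.
Then $\gamma_2^*<2$ for small $\delta$, but \whp\ $G$ has a component with
exactly two nodes.
\end{prop}

The proof of Theorem \ref{thm-main} runs as follows. We pair the stubs one
component at a time. When a fraction $x^2$ of the stubs is still unpaired, a
fixed set of nodes with $d$ stubs in total is untouched with probability at
most $x^d$. By a Chernoff bound, the untouched nodes then hold at most a
fraction $x\psi(x)+o(1)$ of the stubs. A component can only end when they hold
{\it all} unpaired stubs, and by \eqref{bp} this does not happen while $x$ runs
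from nearly $1$ down to nearly $\xi$. So one component has at least
$(q-o(1))N$ nodes. Small trees account on average for $(1-q-o(1))N$ nodes,
which gives both the upper bound and uniqueness. A second inequality bounds the
probability that the component of a given node has exactly $k$ edges. It
controls the other components, and by itself it proves all of part (i).

\subsection{Related results and open problems}
\label{sec-rel}
The giant component for given degrees was first studied by Molloy and Reed
\cite{MR95,MR98}, under a bound on the maximal degree. Three later proofs
remove this bound. Bollob\'as and Riordan \cite{BR15} combine concentration of
local statistics with thinning and sprinkling. Van der Hofstad \cite{Hof21}
combines local convergence with a proof that two nodes with large components
are usually connected.

The third proof, by Janson and Luczak \cite[Theorem 2.3 and Remark 2.6]{JL09},
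is the simplest that we know and the closest to ours. From it we take the
exploration, the plan of asking when a component can {\it end}, and the
comparison of $x^2$ with $x\psi(x)$. Janson and Luczak give the stubs
exponential lifetimes. They prove uniform laws of large numbers for the
unpaired stubs and for each degree class in an auxiliary process that ignores
the starts of new components. They then bound the error made by ignoring these
starts, locate the end of the giant, and exclude a second giant by a further
argument. These steps are not needed below. The reason is that a
{\it one-sided} bound on the untouched nodes suffices. Starting a new component
can only help such a bound, and in discrete time it comes from a telescoping
product.

The theorems of \cite{BR15,Hof21,JL09} assume a finite mean and bound the second
component by $o(N)$, so they give only part of Theorem \ref{thm-main}. In other
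directions these papers go further than we do: they treat simple graphs,
near-critical degrees, large deviations and the local structure of the giant.

Our other ingredients also have a history. Deriving a Chernoff bound from
product bounds on joint probabilities is due to Panconesi and Srinivasan
\cite{PS97}. Exploration proofs for the Erd\H os--R\'enyi graph go back to Karp
\cite{Karp90}, and Krivelevich and Sudakov \cite{KS13} gave one based on showing
that the search cannot run out of active nodes. The upper bound through small
trees is folklore, see \cite[Section 2.2]{Hof21}. Excluding a range of
{\it edge} counts is the idea of \cite[Proposition 3.3]{HHZ}. We do so with a
standard exponential supermartingale, where \cite{HHZ} sums over sets of nodes.
The analogue of $\log(1/\rho)$ appears in Riordan's result on barely
subcritical graphs with bounded degrees \cite{Rio12}.

In \cite[Section 1.3]{HHZ} it is asked whether the logarithmic bound holds for
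$\tau\le3$ without the condition $\mu>2$. Theorem \ref{thm-main}(ii) shows that
it does. We do not investigate for which laws the constant $1/\log(1/\rho)$ is
optimal, and we do not consider the results of \cite{HHZ} on the diameter.

\subsection{Organization of the paper}
\label{sec-org}
Section \ref{sec-expl} contains the two inequalities and the proof of Theorem
\ref{thm-main}(i). Theorem \ref{thm-main}(ii) is proved in Section
\ref{sec-sizes}, and Proposition \ref{prop-corr} in Section \ref{sec-further}.

\section{Exploration properties}
\label{sec-expl}
Let $\PN$ and $\EN$ denote probability and expectation given the degrees, and
let $N(d)$ be the number of nodes of degree $d$. By the strong law of large
numbers, almost surely,
\begin{equation}
\label{lln}
N(d)/N\to f_d\quad\text{for all }d,\qquad\qquad \LN/N\to\mu\in[1,\infty].
\end{equation}
The parity correction does not affect these limits. We always assume
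\eqref{lln}. By dominated convergence, an event whose $\PN$-probability tends
to one almost surely holds \whp. We write $\Ccal_v$ for the component of $v$,
$|\Ccal|$ for the number of nodes of $\Ccal$, $I[\cdot]$ for an indicator, and
$D_T=\sum_{i\in T}D_i$ for a set $T$ of nodes.

The {\it exploration from $v$} starts with $v$ {\it awake} and all other nodes
{\it asleep}. An unpaired stub of an awake node is {\it active}. For
$k=1,\ldots,m$, step $k$ is as follows.
\begin{quote}
If no stub is active, wake the first sleeping node; this is a {\it restart}.
Then pair the first active stub with a uniformly chosen one of the other
$\LN-2k+1$ unpaired stubs, and wake the node of that stub if it is asleep.
\end{quote}
This produces a uniform pairing, and it completes each component before
restarting in the next. Let $A_k$ be the set of sleeping nodes and $S_k$ the
number of active stubs after $k$ steps. All stubs of sleeping nodes are
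unpaired, so
\begin{equation}
\label{active}
S_k=\LN x_k^2-D_{A_k},\qquad\text{where}\quad x_k=\sqrt{1-k/m}.
\end{equation}
The next two propositions hold for every degree sequence and every $v$.

\begin{prop}[The sleeping nodes]
\label{prop-sleep}
Let $1\le k\le m$, $z>1$ and $t\ge0$, and take weights $0\le w_i\le D_i$. Then
\begin{equation}
\PN\Big(\sum_{i\in A_k}w_i\ge\sum_{i=1}^Nw_i(zx_k)^{D_i}+t\Big)\le z^{-t}.
\end{equation}
\end{prop}

\begin{prop}[A component with $k$ edges]
\label{prop-edges}
Let $1\le k\le m$ and $0<u<1$. Then
\begin{equation}
\PN(\Ccal_v\text{ has exactly $k$ edges})\le\beta_k^{\,k},
\qquad\text{where}\quad
\beta_k=\frac1{\LN}\Big(\sum_{i=1}^ND_iu^{D_i-2}+\frac{2k}{u^2}\Big).
\end{equation}
\end{prop}

Before proving them, we settle the case of infinite mean.
\medskip

\proofof{Theorem \ref{thm-main}(i)}
Take $u=3/4$ in Proposition \ref{prop-edges}. Since $du^{d-2}\le3$ for all
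$d\ge1$, we have $\beta_k\le(3N+\frac{32}{9}k)/\LN$. Here $\LN/N\to\infty$. Thus
$\beta_k\le7N/\LN$ for $k\le N$ and, once $N$ is large, $\beta_k\le0.9$ for
$k\le m/2=\LN/4$. Let $Y_r$ count the nodes whose component has at least $r$
and at most $m/2$ edges. For large $N$,
\begin{equation}
\label{Yr}
\EN[Y_r]\le N\sum_{k\ge r}\Big(\frac{7N}{\LN}\Big)^k+N\sum_{k>N}0.9^k
\le2N\Big(\frac{7N}{\LN}\Big)^r+o(1).
\end{equation}
At most one component has more than $m/2$ edges. As $\EN[Y_1]=o(N)$, \whp\ such
a component exists and contains all but $o(N)$ nodes.

Now let $r=\lfloor\kappa\rfloor+1$, and choose $\alpha$ with
$1+1/r<\alpha<1+1/\kappa=1/(\tau-1)$. Then
\[
\prob(\LN\le N^\alpha)\le F(N^\alpha)^N
\le\exp\big\{-N^{1-\alpha(\tau-1)+o(1)}\big\},
\]
which is summable. So almost surely $\LN>N^\alpha$ for all large $N$, and
\eqref{Yr} gives $\EN[Y_r]\to0$, because $r(\alpha-1)>1$. Hence \whp\ every
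other component has at most $r-1\le\kappa$ edges.
\qed

\proofof{Proposition \ref{prop-sleep}}
Fix a set $T$ of nodes, and put $n=\LN-2j+1$. If all of $T$ is asleep just
before the $j^{\rm th}$ pairing, then it stays asleep during this pairing with
conditional probability
\[
1-\frac{D_T}{n}\le\Big(\frac{n-1}{n}\Big)^{D_T}
\le\Big(\frac{n-1}{n+1}\Big)^{D_T/2}=\Big(\frac{x_j}{x_{j-1}}\Big)^{D_T}.
\]
Here we used Bernoulli's inequality and $(n-1)(n+1)\le n^2$. Restarts can only
wake nodes, so multiplying over $j\le k$ gives
\begin{equation}
\label{key}
\PN(T\subseteq A_k)\le x_k^{D_T}.
\end{equation}
Let $W=\sum_{i\in A_k}w_i$, and expand
$z^W=\prod_{i\in A_k}\big(1+(z^{w_i}-1)\big)$. All terms are non-negative, so
by \eqref{key},
\[
\EN[z^W]=\sum_T\PN(T\subseteq A_k)\prod_{i\in T}(z^{w_i}-1)
\le\prod_{i=1}^N\big(1+(z^{w_i}-1)x_k^{D_i}\big)
\le z^{\sum_iw_i(zx_k)^{D_i}} .
\]
The last step uses $1+y\le e^y$ and
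$z^{w_i}-1\le w_iz^{w_i}\log z\le w_iz^{D_i}\log z$. Now apply Markov's
inequality.
\qed

\proofof{Proposition \ref{prop-edges}}
We may assume that $\beta_k\le1$. For $0\le j\le k$, let $E_j$ be the event that
$0<S_l\le2(k-l)$ for all $0\le l<j$. If $\Ccal_v$ has exactly $k$ edges, then
the first $k$ steps pair exactly its $2k$ stubs, so $E_k$ occurs and $S_k=0$.

Let $j<k$. The event $E_{j+1}\subseteq E_j$ is determined by the first $j$
steps, and on it step $j+1$ has no restart. This step either wakes a node $i$
and changes the number of active stubs by $D_i-2$, or joins two active stubs
and changes it by $-2$. On $E_{j+1}$, the conditional mean of $u^{S_{j+1}-S_j}$
given the first $j$ steps is therefore
\[
\frac{\sum_{i\in A_j}D_iu^{D_i-2}+(S_j-1)u^{-2}}{\LN-(2j+1)}
\le\frac{\beta_k\LN-(2j+1)}{\LN-(2j+1)}\le\beta_k,
\]
since $S_j-1\le2k-(2j+1)$ and $u^{-2}\ge1$. By induction,
$\EN\big[u^{S_k}I[E_k]\big]\le\beta_k^{\,k}u^{S_0}\le\beta_k^{\,k}$. The left
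side is at least $\PN(E_k,S_k=0)$.
\qed

\section{On the component sizes for finite mean}
\label{sec-sizes}
In this section Assumption \ref{ass}(ii) holds. By \eqref{lln}, the probability
mass functions $N(d)/N$ and $dN(d)/\LN$ converge pointwise to $f_d$ and
$g_{d-1}$, and hence also in total variation. Thus, uniformly in $x\in[0,1]$,
\begin{equation}
\label{unif}
\frac1N\sum_{i=1}^Nx^{D_i}\to\varphi(x),\qquad\qquad
\frac1{\LN}\sum_{i=1}^ND_ix^{D_i-1}\to\psi(x).
\end{equation}

\subsection{The two largest components under $\PN$}
Let $\Cone$ and $\Ctwo$ be the two components with the most nodes, with
$|\Cone|\ge|\Ctwo|$, and with $\Ctwo$ empty when $G$ is connected.

\begin{lemma}[Lower bound]
\label{lem-low}
For every $\eta>0$, $\PN\big(|\Cone|\ge(q-\eta)N\big)\to1$.
\end{lemma}

\proof
By \eqref{bp}, we can choose $\xi<a<b<1$ with
$\varphi(a)+\mu(1-b^2)<1-q+\eta$, and then $x\psi(x)<x^2$ on $[a,b]$. By uniform
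continuity, there are $z\in(1,1/b)$ and $\eps>0$ such that
\begin{align}
zx\,\psi(zx)+2\eps&\le x^2\qquad\text{for all }x\in[a,b],\label{c1}\\
\varphi(za)+\mu(1-b^2)+2\eps&\le1-q+\eta.\label{c2}
\end{align}
Explore from node $1$. Put $k_1=\lceil(1-b^2)m\rceil$ and
$k_2=\lfloor(1-a^2)m\rfloor$, so that $x_k\in[a,b]$ for $k_1\le k\le k_2$.

For large $N$ and all such $k$, \eqref{unif} and \eqref{c1} give
$\sum_iD_i(zx_k)^{D_i}+\eps\LN\le\LN x_k^2$. By \eqref{active} and Proposition
\ref{prop-sleep} with $w_i=D_i$,
\[
\PN(S_k=0\text{ for some }k_1\le k\le k_2)\le mz^{-\eps\LN}\to0 .
\]
Outside this event, steps $k_1+1,\ldots,k_2$ contain no restart, so the nodes
that they wake lie in one component.

To count these nodes, note that at most $2k_1$ nodes are awake after step
$k_1$, since each of them has a paired stub. Also $x_{k_2}\to a$, so Proposition
\ref{prop-sleep} with $w_i=1$ gives $|A_{k_2}|\le(\varphi(za)+\eps+o(1))N$,
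except with probability $z^{-\eps N}$. The component then has at least
\[
N-|A_{k_2}|-2k_1\ge\big(1-\varphi(za)-\eps-\mu(1-b^2)-o(1)\big)N
\]
nodes. By \eqref{c2}, this is at least $(q-\eta)N$ for large $N$.
\qed

\begin{lemma}[Upper bound]
\label{lem-up}
$\EN\big[|\Cone|+|\Ctwo|\big]\le(q+o(1))N$.
\end{lemma}

\proof
List the numbers of children in the delayed branching process in breadth-first
order. The process dies out exactly when this list is a finite sequence
$(n_0,\ldots,n_r)$ for which $s_j=n_0+\sum_{l=1}^j(n_l-1)$ is positive for $j<r$
and zero for $j=r$. So the sum of $f_{n_0}g_{n_1}\cdots g_{n_r}$ over these
sequences is $1-q$.

Fix one such sequence, and explore from a uniformly chosen node $v$. Consider
the event that $D_v=n_0$ and that, for $j=1,\ldots,r$, the $j^{\rm th}$ pairing
wakes a node of degree $n_j+1$. On this event $S_j=s_j$ for $j\le r$, so
$|\Ccal_v|=r+1$. If the requirements before step $j$ are met, then only $j$
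nodes are awake, and the requirement at step $j$ is met with probability
\[
\frac{(n_j+1)\big(N(n_j+1)-O(1)\big)}{\LN-2j+1}\to g_{n_j}.
\]
The probability of the event thus tends to $f_{n_0}g_{n_1}\cdots g_{n_r}$.
Different sequences give disjoint events, so
$\liminf_N\PN(|\Ccal_v|\le\sqrt N)\ge1-q$ by Fatou's lemma. It remains to take
expectations in
$|\Cone|+|\Ctwo|\le2\sqrt N+\sum_{i=1}^NI[|\Ccal_i|>\sqrt N]$.
\qed

\subsection{Proof of Theorem \ref{thm-main}(ii)}
Let $X=|\Cone|/N-q$, with negative part $X^-$. Since $|X|\le1$, Lemma
\ref{lem-low} gives $\EN[X^-]\to0$. With Lemma \ref{lem-up},
\begin{equation}
\label{L1}
\EN\big[|X|+|\Ctwo|/N\big]=\EN\big[X+|\Ctwo|/N\big]+2\EN[X^-]\le o(1).
\end{equation}
Hence $|\Cone|/N\to q$ and $|\Ctwo|/N\to0$ in probability.

We turn to the logarithmic bound. As $\rho<e^{-1/\gamma}$, there are
$u\in(0,1)$, $\eps>0$ and $\beta$ with
\[
\frac{\psi(u)}{u}+\frac{2\eps}{u^2}<\beta<e^{-1/\gamma}.
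\]
Choose $K$ with $\sum_{d\ge K}g_d<\eps$. A component other than $\Cone$ has at
most $K|\Ctwo|+\sum_iD_iI[D_i>K]$ stubs. By \eqref{L1} and \eqref{lln}, \whp\
each of the two terms is below $\eps\LN$, so all these components have at most
$\eps\LN$ edges.

By \eqref{unif}, $\beta_k\le\beta$ for all $k\le\eps\LN$ once $N$ is large. A
component with more than $\gamma\log N$ nodes has more than $\gamma\log N-1$
edges. By Proposition \ref{prop-edges}, the $\PN$-probability that such a
component exists with at most $\eps\LN$ edges is at most
\[
N\sum_{k>\gamma\log N-1}\beta^k
\le\frac{N^{1+\gamma\log\beta}}{\beta(1-\beta)}\to0,
\]
because $\gamma\log\beta<-1$.
\qed

\section{A lower bound on the other components}
\label{sec-further}
\proofof{Proposition \ref{prop-corr}}
Since $\tau<5/3$, we have $\kappa<2$, which is the first claim. Choose
$p\in(\frac12,\tau-1)$. Then $p<1$ and $\expec[D_1^p]<\infty$, so almost surely
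$\LN^p\le\sum_iD_i^p=O(N)$, and thus $\LN=o(N^2)$.

Pair the stubs of the $n=N(1)$ nodes of degree one in turn. As long as no two
of them have been joined, the $j^{\rm th}$ is joined to a later one with
probability at least $(n-j)/\LN$. The $\PN$-probability that no two are ever
joined is therefore at most $\exp\{-n(n-1)/(2\LN)\}$. This tends to zero,
because $n/N\to f_1>0$. Two joined nodes of degree one form a component.
\qed

\end{document}
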